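\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Re{{\rm Re}}
\def\Im{{\rm Im}}
\def\zb{\bar z}
\def\d{{\rm d}}

\begin{document}
\title{\bf Osserman's problem for stationary surfaces in the 4-dimensional Lorentz space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Osserman proved that the Gauss map of a non-flat complete minimal surface of finite total curvature in $\R^3$ omits at most three points, and asked whether three can occur. We solve the corresponding problem for spacelike stationary surfaces in the Lorentz space $\R^4_1$, which have two Gauss maps. If such a surface is complete with finite total curvature, then a non-constant Gauss map omits at most three points, and at most two in genus zero. We do not assume that the Weierstrass data are meromorphic at the ends, which is not automatic in $\R^4_1$.

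The bounds are attained in every genus. In particular, we write down a stationary torus with four embedded planar ends and total curvature $-16\pi$ for which both Gauss maps omit three points. Its Gauss maps have the least possible degree.

\bigskip

{\bf Keywords:} stationary surfaces, Gauss maps, exceptional values, finite total curvature, singular ends, period problem

\medskip

{\bf MSC(2020):\hspace{2mm} 53A10, 53C42, 53C50, 30D35}

\section{Introduction}

A spacelike surface in the Lorentz space $\R^4_1$ is called \emph{stationary} if its mean curvature vector vanishes. Its normal plane contains two null lines at each point. These define two meromorphic functions $\phi$ and $\psi$ on the surface, the \emph{Gauss maps}. Minimal surfaces in $\R^3\subset\R^4_1$ form the special case $\psi=-1/\phi$, and then $\phi$ is the classical Gauss map. For them the following result is fundamental.

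\begin{theorem}[\cite{Os1}]
The Gauss map of a non-flat complete minimal surface of finite total curvature in $\R^3$ omits at most three points. In genus zero it omits at most two.
\end{theorem}

\emph{Osserman's problem} asks whether three points can be omitted. The catenoid omits two, and so do the surfaces of higher genus found by Miyaoka and Sato \cite{MS}. By the work of Weitsman and Xavier \cite{WX} and of Fang \cite{Fang}, a Gauss map omitting three points would have degree at least five. Weierstrass data with three omitted values exist if the period condition is dropped \cite{MS,KKM}, so the difficulty lies in the periods. See \cite{Mat} for a recent account, and \cite{CO,HO} for Euclidean spaces of higher dimension.

Stationary surfaces have a Weierstrass representation as well \cite{ER,AP}. Their global theory was developed by Ma, Wang and Wang \cite{MWW}, who found two phenomena with no Euclidean counterpart. First, a complete surface of finite total curvature need not be \emph{algebraic}: its Weierstrass data may have essential singularities at the ends. Second, even an algebraic surface may have \emph{singular ends}, where the two null normal directions collide. Thus Osserman's proof does not carry over as it stands. Ou, Cheng and Yang \cite{OCY} obtained Fujimoto-type theorems for complete stationary surfaces, in particular when one Gauss map is a rational function of the other. To our knowledge, the optimal number of omitted values for surfaces of finite total curvature has not been determined, even in the algebraic case.

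In this paper we determine this number in each genus. All surfaces are connected and oriented, and finite total curvature means $\int|K|\,\d A<\infty$.

\begin{theorem}\label{main}
Let $x:M\to\R^4_1$ be a complete spacelike stationary surface of genus $\gamma$ and finite total curvature. Then a non-constant Gauss map of $x$ omits at most three points. If it omits three, then $\gamma\ge1$ and $x$ is algebraic.
\end{theorem}

In genus zero the catenoid attains the bound two. In positive genus the answer to Osserman's question in $\R^4_1$ is affirmative, for both Gauss maps at once.

\begin{theorem}\label{main2}
\begin{enumerate}
\item There is a complete spacelike stationary immersion of a torus with four punctures into $\R^4_1$ such that each of $\phi$ and $\psi$ omits exactly three points. It has embedded planar ends and total curvature $-16\pi$, and both Gauss maps have degree four.
\item For every $\gamma\ge1$, some finite covering of this surface has genus $\gamma$. Hence the bound in Theorem~\ref{main} is attained in every positive genus.
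\item If both Gauss maps of a surface as in Theorem~\ref{main} omit three points, then both have degree at least four.
\end{enumerate}
\end{theorem}

If only one Gauss map is required to omit three points, then three ends and degree three suffice (Section~5.2). None of our examples lies in a hyperplane. Osserman's original problem in $\R^3$ is not settled here.

The proof of Theorem~\ref{main} has two steps. The metric is non-degenerate exactly when $\phi\ne\bar\psi$. We show that this condition alone forces $\psi$ to be meromorphic at any end where the non-constant function $\phi$ is meromorphic. Together with Picard's theorem and completeness, this reduces the problem to algebraic surfaces. We then bound the degrees of the Gauss maps from below. For regular ends and for the \emph{good} singular ends of \cite{MWW}, the degree formulae and this bound go back to that paper. Our argument covers the remaining singular ends too. The last step is Osserman's use of the Riemann--Hurwitz formula.

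The example in Theorem~\ref{main2} uses a feature of the square torus. It carries two essentially different maps of degree four to the sphere, each branched over three values whose preimages are exactly the four half-periods. We take them as $\phi$ and $\psi$. As for the Chen--Gackstatter torus \cite{CG}, the symmetry reduces the period problem to one equation for a scale factor $\lambda$. The metric is non-degenerate when $0<\lambda<4$, and the solution of the period equation lies in this interval.

In Section~2 we recall the Weierstrass representation. Section~3 treats the ends of algebraic surfaces and the degrees of their Gauss maps. Theorem~\ref{main} and part (3) of Theorem~\ref{main2} are proved in Section~4, and the examples are constructed in Section~5. The function-theoretic lemma is proved in the appendix.

\section{Stationary surfaces in the Lorentz space}

The material of this section is standard; see \cite{AP,MWW}. We identify $\R^4_1$ with the Hermitian $2\times2$ matrices, with $\<X,X\>=-\det X$, and extend the inner product complex-bilinearly. For column vectors $a,b\in\C^2$ write $[a,b]=a_1b_2-a_2b_1$. Then
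\begin{equation}\label{eq-product}
\<ab^\top,ce^\top\>=-\frac12\,[a,c]\,[b,e].
\end{equation}

Let $x:M\to\R^4_1$ be a conformal spacelike immersion of a Riemann surface. It is stationary if and only if the matrix-valued form $\Phi=x_z\,\d z$ is holomorphic. Conformality means $\det x_z=0$, so locally $x_z=ab^\top$ with holomorphic vectors $a,b$. Since $x_{\zb}=(x_z)^*=\bar b\,\bar a^\top$, formula \eqref{eq-product} gives
\begin{equation}\label{eq-metric}
\d s=\big|[a,\bar b]\big|\,|\d z|.
\end{equation}
Conversely, let $\Phi=ab^\top\d z$ be a holomorphic form on $M$ with
\begin{equation}\label{eq-conditions}
[a,\bar b]\ne0\ \text{ everywhere},\qquad \Phi+\Phi^*\ \text{ exact}.
\end{equation}
Then $x=\int(\Phi+\Phi^*)$ is a spacelike stationary immersion. We call \eqref{eq-conditions} the \emph{regularity condition} and the \emph{period condition}.

By \eqref{eq-product}, the two null normal lines are spanned by $a\bar a^\top$ and $\bar b\,b^\top$. The Gauss maps are
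\[
\phi=\frac{a_1}{a_2},\qquad\psi=\frac{b_1}{b_2},
\]
and regularity says that $\phi\ne\bar\psi$ as points of $\C\cup\{\infty\}$. A Lorentz transformation $X\mapsto AXA^*$, $A\in SL(2,\C)$, acts on $\phi$ and $\bar\psi$ by the same M\"obius transformation. The isometry $X\mapsto X^\top$ interchanges $\phi$ and $\psi$. Unless one Gauss map is identically $\infty$, we can write
\begin{equation}\label{eq-weierstrass}
\Phi=\begin{pmatrix}\phi\psi&\phi\\ \psi&1\end{pmatrix}h\,\d z,
\qquad \d s=|\phi-\bar\psi|\,|h|\,|\d z|.
\end{equation}

The surface is \emph{algebraic} if $M=\overline M\setminus\{p_1,\cdots,p_k\}$ for a compact Riemann surface $\overline M$ and $\Phi$ is meromorphic on $\overline M$. Then $\phi$ and $\psi$ are meromorphic on $\overline M$, and we denote their degrees by $d_1$ and $d_2$. Note that $k\ge1$, because $x$ is harmonic and non-constant. The end $p_j$ is \emph{regular} if $\phi(p_j)\ne\overline{\psi(p_j)}$, and \emph{singular} otherwise.

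Let $R$ be the residue of $\Phi$ at an end. The integral of $\Phi+\Phi^*$ around this end is $2\pi i(R-R^*)$. So the period condition implies
\begin{equation}\label{eq-residue}
R=R^*.
\end{equation}
At a regular end where $\Phi$ has a double pole and $R=0$, the surface is asymptotic to a spacelike plane. Such an end is called an \emph{embedded planar end}.

\section{Ends and the degrees of the Gauss maps}

In this section $x$ is complete and algebraic, and $\overline M$ has genus $\gamma$. After a Lorentz transformation, $\phi$ and $\psi$ are finite at all the ends. Let $P_j$ be the order of the pole of $\Phi$ at $p_j$, which is also the order of the pole of $h$ in \eqref{eq-weierstrass}. Let $\nu_j$ be the winding number of $\phi-\bar\psi$ along a small positively oriented circle around $p_j$.

\begin{lemma}[cf.\ \cite{MWW}]\label{lem-degree}
We have
\begin{equation}\label{eq-degree}
2d_1=2\gamma-2+\sum_{j=1}^k(P_j+\nu_j),\qquad
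2d_2=2\gamma-2+\sum_{j=1}^k(P_j-\nu_j).
\end{equation}
\end{lemma}

\begin{proof}
By regularity, $\phi$ and $\psi$ have no common pole. On $M$ the form $\Phi$ is finite and nowhere zero. So the zeros of $h\,\d z$ on $M$ are exactly the poles of $\phi$ and $\psi$, with the same orders. Counting the zeros and poles of $h\,\d z$ gives
\[
d_1+d_2-\sum P_j=2\gamma-2.
\]

Away from the ends and these poles, $\phi-\bar\psi$ is continuous and nowhere zero. Therefore its winding numbers around all these points add up to zero. A pole of $\phi$ of order $n$ contributes $-n$, and a pole of $\psi$ of order $n$ contributes $n$. Hence $\sum\nu_j=d_1-d_2$, and \eqref{eq-degree} follows.
\end{proof}

\begin{lemma}\label{lem-end}
At every end, $P_j\ge|\nu_j|+2$.
\end{lemma}

\begin{proof}
Take a coordinate $z$ centered at the end and drop the index $j$. Write $h=cz^{-P}+\cdots$ with $c\ne0$.

Suppose first that the end is regular. Then $\nu=0$, and $P\ge1$ by completeness. If $P=1$, the residue of $\Phi$ is $c$ times the matrix in \eqref{eq-weierstrass} at $z=0$. By \eqref{eq-residue}, $c$ is real and $\phi(0)=\overline{\psi(0)}$, which is a contradiction. So $P\ge2$.

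Now suppose that the end is singular. Apply a Lorentz transformation which acts as a translation on $\phi$ and $\bar\psi$. This changes neither $P$ nor $\nu$, and we may assume
\[
\phi=\alpha z^m+O(z^{m+1}),\qquad\psi=\beta z^m+O(z^{m+1}),\qquad m\ge1,\quad(\alpha,\beta)\ne(0,0).
\]
Choose a unimodular constant $\tau$ with $\tau\alpha-\bar\tau\beta\ne0$. The function
\[
\Re\big(\tau(\phi-\bar\psi)\big)=\Re\big((\tau\alpha-\bar\tau\beta)z^m+O(z^{m+1})\big)
\]
has exactly $2m$ zeros on every small circle. A closed curve with winding number $\nu$ meets each line through the origin at least $2|\nu|$ times. Hence $|\nu|\le m$.

Since $\d s\le C|z|^{m-P}|\d z|$, completeness gives $P\ge m+1$. Assume $P=m+1$. The off-diagonal entries of the residue of $\Phi$ are then $c\alpha$ and $c\beta$, so $|\alpha|=|\beta|$ by \eqref{eq-residue}. Consequently $\alpha z^m=\overline{\beta z^m}$ on some ray issuing from $0$. Along this ray $|\phi-\bar\psi|=O(|z|^{m+1})$, so the ray has finite length. This contradicts completeness. Thus $P\ge m+2\ge|\nu|+2$.
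\end{proof}

The two lemmas give the following inequality, with no restriction on the ends.

\begin{proposition}\label{prop-degree}
For a complete algebraic stationary surface of genus $\gamma$ with $k$ ends,
\begin{equation}\label{eq-osserman}
d_1\ge\gamma-1+k,\qquad d_2\ge\gamma-1+k.
\end{equation}
\end{proposition}

\begin{remark}\label{rem-curvature}
Suppose that all the ends are regular. Then $d_1=d_2$ by \eqref{eq-degree}. Near an end, $\log|h|$ is harmonic and $\log|\phi-\bar\psi|$ extends smoothly, so $K\,\d A$ extends smoothly to $\overline M$. The Gauss--Bonnet formula gives
\[
\int_MK\,\d A=2\pi\Big(2-2\gamma-\sum P_j\Big)=-4\pi d_1.
\]
\end{remark}

\section{Exceptional values of the Gauss maps}

We will use two classical results.
\begin{enumerate}
\item (Huber \cite{Huber}.) A complete oriented surface with $\int|K|\,\d A<\infty$ is conformally a compact Riemann surface with finitely many points removed.
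\item (Osserman \cite[Lemma 9.6]{Os2}.) Let $h$ be holomorphic and nowhere zero in a punctured disk. If $\int|h|\,|\d z|=\infty$ along every path tending to the puncture, then $h$ has at most a pole there.
\end{enumerate}

\begin{proposition}\label{prop-algebraic}
Let $x:\overline M\setminus\{p_1,\cdots,p_k\}\to\R^4_1$ be a complete stationary surface. If $\phi$ is non-constant and extends meromorphically to $\overline M$, then $x$ is algebraic.
\end{proposition}

\begin{proof}
Fix an end $p$. After a Lorentz transformation $\phi(p)=0$, and $\phi=z^m$ in a suitable coordinate centered at $p$, with $m\ge1$. The regularity condition reads $\psi(z)\ne\zb^m$ for $z\ne0$. By Lemma~\ref{lem-picard} in the appendix, $\psi$ extends meromorphically to $p$.

After another Lorentz transformation, both Gauss maps are finite near $p$. Then the function $h$ in \eqref{eq-weierstrass} is holomorphic and nowhere zero in a punctured neighborhood of $p$, and $\d s\le C|h|\,|\d z|$. By completeness and Osserman's lemma, $h$ has at most a pole. So $\Phi$ is meromorphic at $p$.
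\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Huber's theorem, $M=\overline M\setminus\{p_1,\cdots,p_k\}$. It suffices to consider $\phi$. Suppose that it is non-constant and omits $q\ge3$ given values. By Picard's theorem it extends meromorphically to $\overline M$. Hence $x$ is algebraic by Proposition~\ref{prop-algebraic}.

All preimages in $\overline M$ of these $q$ values are ends. So the total branching order of $\phi$ is at least $qd_1-k$, and the Riemann--Hurwitz formula gives
\begin{equation}\label{eq-RH}
(q-2)\,d_1\le2\gamma-2+k.
\end{equation}
By \eqref{eq-osserman}, the right hand side is at most $2d_1-k<2d_1$. Therefore $q=3$. Then \eqref{eq-osserman} and \eqref{eq-RH} give $\gamma-1+k\le2\gamma-2+k$, that is, $\gamma\ge1$.
\end{proof}

\begin{remark}
The curvature hypothesis was used only through Huber's theorem. Theorem~\ref{main} holds for every complete stationary surface that is conformally a compact Riemann surface with finitely many punctures.
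\end{remark}

The next proposition is part (3) of Theorem~\ref{main2}.

\begin{proposition}\label{prop-least}
Let $x$ be as in Theorem~\ref{main}, and suppose that each of $\phi$ and $\psi$ omits exactly three points. Then $d_1\ge4$ and $d_2\ge4$.
\end{proposition}

\begin{proof}
The surface is algebraic, $\gamma\ge1$, and $k\ge3$. So $d_1,d_2\ge3$ by \eqref{eq-osserman}. Suppose that $d_1=3$. Then $\gamma=1$ and $k=3$, and \eqref{eq-RH} applied to $\psi$ gives $d_2=3$. By Lemmas~\ref{lem-degree} and \ref{lem-end}, $P_1=P_2=P_3=2$.

Both Gauss maps are totally ramified at the three ends. Hence both are M\"obius transforms of one function $f$, where
\[
(f)=3p_1-3p_3,\qquad f(p_2)=1.
\]
Thus the entries of $\Phi$ span the space $V=\mathrm{Span}_\C\{\theta,f\theta,f^2\theta\}$ for a meromorphic form $\theta$. Since $\Phi$ has double poles at the ends and is finite and non-zero elsewhere,
\[
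(\theta)=4p_3-2p_1-2p_2.
\]

The monodromy of $f$ is generated by $3$-cycles. So $f$ is a cyclic covering, with a deck transformation $\rho$ of order three that fixes the ends. The divisor of $\theta$ is invariant, hence $\rho^*\theta=\zeta\theta$ for a constant $\zeta$. The double pole at $p_1$ shows that $\zeta$ is a primitive cube root of unity. Therefore the class in $H^1(M,\C)$ of every element of $V$ lies in the $\zeta$-eigenspace of $\rho^*$.

The period condition says that $[\Phi_{ij}]=-[\overline{\Phi_{ji}}]$, and the right hand side lies in the $\bar\zeta$-eigenspace. So all elements of $V$ are exact on $M$. But $f\theta$ has the divisor $p_1+p_3-2p_2$. Its primitive would be a meromorphic function of degree one on a torus, which is impossible. The case $d_2=3$ is symmetric.
\end{proof}

\section{Examples of stationary tori whose Gauss maps omit three points}

The first subsection proves parts (1) and (2) of Theorem~\ref{main2}. The second gives a torus with three singular ends, for which $\phi$ has degree three and omits three points. Throughout, $\equiv$ means equality modulo exact forms on $M$.

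\subsection{Example 1}

Let $\overline M$ be the elliptic curve
\[
y^2=w^3-w,
\]
and let $M$ be the complement of the four points $w=0,1,-1,\infty$. The form $\omega=\d w/y$ is holomorphic and nowhere zero on $\overline M$. Put $\sigma=\d w/y^3$ and
\begin{equation}\label{eq-kappa}
\kappa=\int_0^1\frac{w\,\d w}{\sqrt{w-w^3}}\Big/\int_0^1\frac{\d w}{\sqrt{w-w^3}},\qquad\lambda=4\kappa.
\end{equation}
Clearly $0<\kappa<1$, so $0<\lambda<4$. We define
\begin{equation}\label{eq-example1}
\Phi=\begin{pmatrix}w^2+1\\ w^2-1\end{pmatrix}
\begin{pmatrix}\lambda w& w^2+1\end{pmatrix}\sigma
=\begin{pmatrix}\lambda(w^3+w)&(w^2+1)^2\\ \lambda(w^3-w)&w^4-1\end{pmatrix}\sigma.
\end{equation}

\medskip
\textbf{Claim 1.} $\Phi$ satisfies the period condition.

For every integer $j$,
\[
\d\Big(\frac{w^j}{y}\Big)=\Big[\big(j-\tfrac32\big)w^{j+2}-\big(j-\tfrac12\big)w^j\Big]\sigma.
\]
Using this for $j=0,1,2$, together with $(w^3-w)\sigma=\omega$, we find
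\begin{equation}\label{eq-entries}
\begin{aligned}
\Phi_{11}&=-2\lambda\,\d\Big(\frac wy\Big),&\qquad
\Phi_{12}&=4w\omega+\d\Big(\frac{2-6w^2}{y}\Big),\\
\Phi_{21}&=\lambda\omega,&
\Phi_{22}&=2\,\d\Big(\frac{w^2-1}{y}\Big).
\end{aligned}
\end{equation}
The form $w\omega$ has only one pole, so it has no residue and defines a class in $H^1(\overline M,\C)=\C[\omega]\oplus\C[\bar\omega]$. The automorphism $(w,y)\mapsto(-w,iy)$ multiplies $\omega$ by $i$, and it multiplies both $\bar\omega$ and $w\omega$ by $-i$. Hence $[w\omega]$ is a multiple of $[\bar\omega]$.

To find the factor, integrate over the closed curve lying above $0\le w\le1$. Along it $y$ is imaginary, so $\bar\omega=-\omega$ there. By \eqref{eq-kappa} we obtain $w\omega\equiv-\kappa\bar\omega$. Therefore
\[
\Phi_{12}+\overline{\Phi_{21}}\equiv(\lambda-4\kappa)\,\bar\omega=0.
\]
The diagonal entries are exact by \eqref{eq-entries}, and the claim follows.

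\medskip
\textbf{Claim 2.} $\Phi$ satisfies the regularity condition, and the metric is complete.

By \eqref{eq-metric}, $\d s=|D|\,|\sigma|$ with
\[
D=|1+w^2|^2-\lambda\bar w\,(w^2-1).
\]
We have $\Im\,D=-\lambda(1+|w|^2)\,\Im\,w$, so $D$ can vanish only at real $w$. For real $w$,
\[
(1+w^2)^2=(w^2-1)^2+4w^2\ge4|w|\,|w^2-1|,
\]
and hence
\[
D\ge\Big(1-\frac\lambda4\Big)(1+w^2)^2>0.
\]
Moreover $D/|w|^4\to1$ as $w\to\infty$. So $D/(1+|w|^2)^2$ is continuous and nowhere zero on $\C\cup\{\infty\}$. In particular $\phi\ne\bar\psi$ on all of $\overline M$, including the ends.

The form $\sigma$ is finite and non-zero on $M$. It has double poles at $w=0,\pm1$. At $w=\infty$ it has a zero of order six, while $w^4$ has a pole of order eight. So in a local coordinate at each of the four ends, $\d s$ is comparable to $|z|^{-2}|\d z|$. This proves the claim.

\medskip
We have obtained a complete stationary immersion $x:M\to\R^4_1$. Up to a translation, its entries are
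\[
x_{11}=-16\kappa\,\Re\,\frac wy,\qquad x_{22}=4\,\Re\,\frac{w^2-1}{y},\qquad
x_{12}=\frac{2-6w^2}{y}+4\int(w\omega+\kappa\bar\omega).
\]
The ends are regular. At each of them $\Phi$ has a double pole, with zero residue by \eqref{eq-entries}. So they are embedded planar ends. The four entries of $\Phi$ are linearly independent, so $x$ lies in no hyperplane.

\medskip
\textbf{Claim 3.} Each Gauss map omits exactly three points.

The Gauss maps are
\[
\phi=\frac{w^2+1}{w^2-1},\qquad\psi=\frac{\lambda}{w+w^{-1}}.
\]
On $M$ the function $w$ takes precisely the values in $\C\setminus\{0,1,-1\}$. So $w^2$ omits exactly $0,1,\infty$, and $w+w^{-1}$ omits exactly $2,-2,\infty$. Hence
\[
\phi\ \text{ omits exactly }\ 1,\,-1,\,\infty;\qquad
\psi\ \text{ omits exactly }\ 0,\,2\kappa,\,-2\kappa.
\]

\medskip
Both Gauss maps have degree four, and the total curvature is $-16\pi$ by Remark~\ref{rem-curvature}. This proves part (1) of Theorem~\ref{main2}.

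For part (2), let $\gamma\ge2$ and let $p,p'$ be two of the ends. There is a homomorphism $\pi_1(\overline M\setminus\{p,p'\})\to\mathbb Z/\gamma\mathbb Z$ sending small loops around $p$ and $p'$ to $1$ and $-1$. It defines a cyclic covering of $\overline M$ of degree $\gamma$, totally branched over $p$ and $p'$ and unbranched elsewhere. By the Riemann--Hurwitz formula this covering has genus $\gamma$. The pull-back of $x$ is a complete immersion of finite total curvature, and its Gauss maps have the same images as before. This completes the proof of Theorem~\ref{main2}. \qed

\begin{remark}
The example is not isolated. In \eqref{eq-example1}, replace $\lambda$ by $4\kappa e^{-2it}$ and multiply $\Phi$ by $e^{it}$, where $t$ is real. The proof of Claim~1 still applies. Claim~2 persists for small $t$, because $D/(1+|w|^2)^2$ has no zero on the compact sphere. The six omitted null directions are now $\pm1,\infty,0,\pm2\kappa e^{2it}$, and their cross-ratios vary with $t$. So we obtain a continuum of non-congruent examples.
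\end{remark}

\subsection{Example 2}

A Gauss map omitting three points requires at least three ends, and its degree is at least three by \eqref{eq-osserman}. We show that both minima are attained.

Let $M=\{(u,v)\in\C^2:u^3+v^3=1\}$, which is a torus with three points removed. At these points $u$ and $v$ have simple poles. The form $\omega=\d u/v^2=-\d v/u^2$ is holomorphic and nowhere zero on $\overline M$. In terms of Euler's beta function, put
\[
\mu=\frac{B(\frac13,\frac13)}{2B(\frac23,\frac23)}.
\]
Splitting the beta integrals at $t=\frac12$ gives
\[
B(\tfrac13,\tfrac13)>2\int_0^{1/2}t^{-2/3}\,\d t=6\cdot2^{-1/3},\qquad
B(\tfrac23,\tfrac23)<2^{4/3}\int_0^{1/2}t^{-1/3}\,\d t=3\cdot2^{-1/3}.
\]
Hence $\mu>1$. We define
\begin{equation}\label{eq-example2}
\Phi=\begin{pmatrix}u\\ v\end{pmatrix}
\begin{pmatrix}u^2-\mu v&\ \mu u-v^2\end{pmatrix}\omega.
\end{equation}

\begin{proposition}
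The form \eqref{eq-example2} defines a complete algebraic stationary surface of genus one with three ends. Its Gauss map $\phi=u/v$ has degree three and omits exactly the three cube roots of $-1$.
\end{proposition}

\begin{proof}
We begin with the periods. The entries $\Phi_{12}=-\mu\,\d v-u\,\d u$ and $\Phi_{21}=-v\,\d v-\mu\,\d u$ are exact. Since $\d(uv)=(v^3-u^3)\omega$, we have $u^3\omega\equiv v^3\omega\equiv\omega/2$.

Let $\zeta=e^{2\pi i/3}$. The automorphism $(u,v)\mapsto(\zeta u,\zeta v)$ fixes the ends. It multiplies $\omega$ by $\bar\zeta$ and $uv\,\omega$ by $\zeta$. Hence $uv\,\omega$ has no residues, and its class is a multiple of $[\bar\omega]$.

Let $\delta$ be the real arc from $(0,1)$ to $(1,0)$. Then
\[
\int_\delta\omega=\tfrac13B(\tfrac13,\tfrac13),\qquad\int_\delta uv\,\omega=\tfrac13B(\tfrac23,\tfrac23).
\]
Each of the maps $S(u,v)=(\zeta u,v)$ and $T(u,v)=(u,\zeta v)$ multiplies $\omega$ by $\zeta$ and $uv\,\omega$ by $\bar\zeta$. The chain $(1-S)(1-T)\delta$ is a cycle. On it, the periods of $\bar\omega$ and $uv\,\omega$ are the two integrals above multiplied by $(1-\bar\zeta)^2$. Thus $\mu\,uv\,\omega\equiv\bar\omega/2$, and
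\[
\Phi_{11}\equiv\tfrac12(\omega-\bar\omega),\qquad\Phi_{22}\equiv\tfrac12(\bar\omega-\omega).
\]
These classes are purely imaginary, so the period condition holds.

Next, $\d s=|D|\,|\omega|$ with
\[
D=\mu\big(|u|^2+|v|^2\big)-\big(u\bar v^2+v\bar u^2\big).
\]
From $|u^3+v^3|^2=1$ we get
\[
\big|u\bar v^2+v\bar u^2\big|^2=1-\big(|u|^2-|v|^2\big)^2\big(|u|^2+|v|^2\big)\le1.
\]
Also $|u|^2+|v|^2\ge1$, because $|u|^3+|v|^3\ge1$. Therefore
\[
|D|\ge(\mu-1)\big(|u|^2+|v|^2\big).
\]
This gives regularity and completeness.

Finally, $\phi$ has degree three and $\phi^3+1=v^{-3}$. So $\phi^3=-1$ exactly at the three ends.
\end{proof}

Here $\psi$ has degree six. The ends are singular, with $P_j=3$ and $\nu_j=-1$, so equality holds in Lemma~\ref{lem-end} at each of them.

\appendix
\section{Appendix}

We prove the lemma used in Proposition~\ref{prop-algebraic}. A meromorphic function with an essential singularity can omit two constants. In contrast, it cannot omit even one non-constant antiholomorphic function. Normality criteria for meromorphic functions avoiding continuous functions were studied in \cite{BBHM}; the proof below needs only Montel's theorem.

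\begin{lemma}\label{lem-picard}
Let $m\ge1$, and let $\psi$ be meromorphic in a punctured disk around $0$. If $\psi(z)\ne\zb^m$ everywhere in this punctured disk, then $\psi$ extends meromorphically to $0$.
\end{lemma}

\begin{proof}
Put $N=2m$ and $f=z^m\psi$. The hypothesis says that
\begin{equation}\label{eq-avoid}
f(z)\ne|z|^N.
\end{equation}
We may assume that $f$ is not constant. Choose a small $\varepsilon$ such that $f$ has no zero or pole on $|z|=\varepsilon$.

For $t>0$ consider the annulus $A_t=\{t^{1/N}<|z|<\varepsilon\}$. If $t$ is small, the equation $f=t$ has no solution on the outer boundary circle. By \eqref{eq-avoid} it has none on the inner one. Hence the number of its solutions in $A_t$, counted with multiplicity, is locally constant in $t$. It equals one integer $n$ for all small $t$.

Every zero of $f$ in $0<|z|<\varepsilon$ gives a nearby solution in $A_t$ when $t$ is small. So $f$ has at most $n$ zeros there. After decreasing $\varepsilon$, and changing $n$ accordingly, we may assume that $F=1/f$ is holomorphic on $0<|z|\le\varepsilon$ and non-zero on $|z|=\varepsilon$. We have shown that, for all small $r$,
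\begin{equation}\label{eq-count}
F\text{ takes each real value }T\ge r^{-N}\text{ at most $n$ times in }r<|z|<\varepsilon.
\end{equation}

Set $G_r(\xi)=r^NF(r\xi)$, and consider the $2n+1$ disjoint annuli
\[
B_j=\{2^j<|\xi|<2^{j+1}\},\qquad0\le j\le2n.
\]
By \eqref{eq-count}, for small $r$ the function $G_r$ omits both $1$ and $2$ on at least one of them. By Montel's theorem there are an index $j$ and a sequence $r_l\to0$ such that $G_{r_l}$ converges locally uniformly on $B_j$, either to a holomorphic function or to $\infty$. Let $C_l$ be the circle $|z|=3\cdot2^{j-1}r_l$.

In the first case $z^NF$ is uniformly bounded on the circles $C_l$. By the maximum principle it is bounded near $0$. So $F$ is meromorphic at $0$.

In the second case put $T_l=r_l^{-N}$. For large $l$ we have $|F|>T_l$ on $C_l$ and $|F|<T_l$ on $|z|=\varepsilon$. Let $W_l$ and $W$ be the winding numbers of $F$ along these two circles. Those of $F-T_l$ are then $W_l$ and $0$. By the argument principle and \eqref{eq-count}, $-W_l\le n$. So $F$ has
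\[
W-W_l\le W+n
\]
zeros between the two circles. Letting $l\to\infty$, we see that $F$ has only finitely many zeros. Thus $f$ is holomorphic in a punctured neighborhood of $0$. Since $|f|<r_l^N$ on $C_l$, it is bounded near $0$, and its singularity is removable.

In both cases $\psi=z^{-m}f$ is meromorphic at $0$.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AP} L.~J. Al\'{\i}as, B. Palmer, \emph{Curvature properties of zero mean curvature surfaces in four-dimensional Lorentzian space forms}, Math. Proc. Cambridge Philos. Soc. 124 (1998), 315--327.

\bibitem{BBHM} D. Bargmann, M. Bonk, A. Hinkkanen, G.~J. Martin, \emph{Families of meromorphic functions avoiding continuous functions}, J. Anal. Math. 79 (1999), 379--387.

\bibitem{CG} C.~C. Chen, F. Gackstatter, \emph{Elliptische und hyperelliptische Funktionen und vollst\"andige Minimalfl\"achen vom Enneperschen Typ}, Math. Ann. 259 (1982), 359--369.

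\bibitem{CO} S.~S. Chern, R. Osserman, \emph{Complete minimal surfaces in Euclidean $n$-space}, J. Anal. Math. 19 (1967), 15--34.

\bibitem{ER} F.~J.~M. Estudillo, A. Romero, \emph{On maximal surfaces in the $n$-dimensional Lorentz--Minkowski space}, Geom. Dedicata 38 (1991), 167--174.

\bibitem{Fang} Y. Fang, \emph{On the Gauss map of complete minimal surfaces with finite total curvature}, Indiana Univ. Math. J. 42 (1993), 1389--1411.

\bibitem{HO} D. Hoffman, R. Osserman, \emph{The geometry of the generalized Gauss map}, Mem. Amer. Math. Soc. 28 (1980), no. 236.

\bibitem{Huber} A. Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957), 13--72.

\bibitem{KKM} Y. Kawakami, R. Kobayashi, R. Miyaoka, \emph{The Gauss map of pseudo-algebraic minimal surfaces}, Forum Math. 20 (2008), 1055--1069.

\bibitem{MWW} X. Ma, C.~P. Wang, P. Wang, \emph{Global geometry and topology of spacelike stationary surfaces in the 4-dimensional Lorentz space}, Adv. Math. 249 (2013), 311--347.

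\bibitem{Mat} J. Matsumoto, \emph{Complete minimal surfaces of finite total curvature on punctured spheres with totally ramified value number greater than $2$}, arXiv:2602.07551.

\bibitem{MS} R. Miyaoka, K. Sato, \emph{On complete minimal surfaces whose Gauss map misses two directions}, Arch. Math. 63 (1994), 565--576.

\bibitem{Os1} R. Osserman, \emph{Global properties of minimal surfaces in $E^3$ and $E^n$}, Ann. of Math. 80 (1964), 340--364.

\bibitem{Os2} R. Osserman, \emph{A Survey of Minimal Surfaces}, 2nd ed., Dover, New York, 1986.

\bibitem{OCY} L. Ou, C. Cheng, L. Yang, \emph{On complete space-like stationary surfaces in 4-dimensional Minkowski space with graphical Gauss image}, preprint.

\bibitem{WX} A. Weitsman, F. Xavier, \emph{Some function theoretic properties of the Gauss map for hyperbolic complete minimal surfaces}, Michigan Math. J. 34 (1987), 275--283.

\end{thebibliography}
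}

\end{document}
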